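\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\clock}{\operatorname{clock}}
\newcommand{\expiry}{\operatorname{expiry}}
\newcommand{\capof}{\operatorname{cap}}
\title{Almost Linear Undirected Shortest Paths, More Simply}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Gholami and Hajiaghayi: single-source shortest paths in an undirected graph with $n$ vertices, $m$ edges and nonnegative real lengths can be computed in $O(m+n\log\log\log n)$ expected time by comparisons and additions. The algorithm never errs and stops with probability one.

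The proof consists of one search procedure and one reduction to subgraphs of polylogarithmic size. A single ultrametric, built from a random sample of the edges, replaces the route certificates of the original proof and makes its directed state graphs unnecessary. An approximation supplied by the reduction itself replaces its auxiliary shortest-path algorithm.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
Given a weighted graph and a source $s$, we want the length of a shortest path from $s$ to each vertex. Dijkstra's algorithm~\cite{Dijkstra} finds these lengths in increasing order, and therefore sorts them. The hierarchical algorithms of Thorup~\cite{Thorup} and of Pettie and Ramachandran~\cite{PR} ask for less, but they still sort the edges of a minimum spanning tree to within constant factors. On a star with arbitrary real lengths, both orders are expensive and neither is needed.

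Gholami and Hajiaghayi recently showed that in an undirected graph almost all of this sorting can be avoided. We give a simpler proof of their result, in the same model and with the same guarantees.

\begin{theorem}[{\cite[Theorem~1]{GH}}]\label{thm:main}
Let $G$ be an undirected multigraph with $n$ vertices, $m$ edges and finite nonnegative real lengths, given by adjacency lists, and let $s$ be a vertex. Algorithm~\ref{alg:sssp} computes the distance from $s$ to every vertex, and a shortest-path tree of the component of $s$, in expected time
\[
 O(m+n\log\log\log n).
\]
It stops with probability one, and its output is correct whenever it stops.
\end{theorem}

Lengths may only be copied, added and compared. Section~\ref{sec:prelim} describes the model. We use no result of~\cite{GH}. Apart from textbook material, we cite only the three classical tools in Fact~\ref{fact:tools}. The minimum-cut theorems of~\cite{GH} rest on separate methods and are not treated here.

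\subsection{Related Work}
\paragraph{Hierarchies and the sorting barrier.}
Thorup's algorithm searches the components of the graph at doubling length thresholds, each with its own clock~\cite{Thorup}. Hagerup extended it to directed graphs by visiting the children of a component in topological order~\cite{Hagerup}. Pettie and Ramachandran adapted it to real lengths, and their analysis charges the rounds of a component to its spanning tree, as ours does~\cite{PR}. Duan, Mao, Shu and Yin were the first to beat $O(n\log n)$ on sparse undirected graphs with arbitrary real lengths~\cite{DMSY}, and Kadria and Roditty improved their bound~\cite{KR}. Table~\ref{tab:bounds} lists these results.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Algorithm & Time & Setting\\
\midrule
Fredman and Tarjan \cite{FT} & $O(m+n\log n)$ & deterministic\\
Thorup \cite{Thorup} & $O(m+n)$ & integer lengths\\
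Pettie and Ramachandran \cite{PR} & $O(m\alpha(m,n)+\min\{n\log n,n\log\log r\})$ & deterministic\\
Duan et al.\ \cite{DMSY} & $O(m\sqrt{\log n\log\log n})$ & randomized\\
Kadria and Roditty \cite{KR} & $O(m\sqrt{\log n}\,(\log\log n\log\log\log n)^{1/4})$ & randomized\\
Gholami and Hajiaghayi \cite{GH}; here & $O(m+n\log\log\log n)$ & Las Vegas\\
\bottomrule
\end{tabular}
\caption{Bounds for connected undirected graphs. Here $r$ is the ratio of the largest to the smallest positive length.}\label{tab:bounds}
\end{table}

\paragraph{The proof of Gholami and Hajiaghayi.}
The only earlier proof of Theorem~\ref{thm:main} known to us is that of~\cite{GH}, and our strategy comes from it. We take from that paper the pivots in a minimum spanning tree, the sorted list of names, the division into radial and macro edges, and the observation that a radial shortest path has no high peak. We also take the overlapping windows, the recursion on small atoms, and the device of polling runs of unopened children with the help of extra offers and expiry times.

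We make four changes.
\begin{enumerate}
\item One ultrametric replaces the separate route certificates, the distance estimator and the halving rounds of~\cite[Section~6]{GH}. Its construction is a one-pass form of the clustering of Alon, Karp, Peleg and West~\cite{AKPW}, with Awerbuch's ball growing~\cite{Awerbuch}. We run it on a sample, in the spirit of~\cite{KKT}, and analyze it by the counting argument known as Occam's razor~\cite{BEHW}.
\item The ultrametric inequality lets us attach all unsorted vertices to the ordinary undirected hierarchy, in groups of small diameter. This removes both directed state graphs and the description of their strongly connected components in~\cite[Sections~5 and~8]{GH}.
\item An approximate distance to the pivots suffices. One construction then serves for both the local and the outer hierarchy, and also supplies the approximation. The calendars and clipped searches of~\cite[Section~7]{GH} are not needed.
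\item The search needs no normalization, no alignment of clocks and no directed tour of the children; compare~\cite[Section~4]{GH}.
\end{enumerate}

\subsection{Technical Overview}
\paragraph{What does the search need?}
We build an ordered tree with a constant number of leaves for each vertex. A node of width $\lambda$ advances its clock in rounds shorter than $\lambda$, and visits its children from left to right in each round. An edge is relaxed in time if it runs from left to right in the tree, or if it is at least as long as the width at the lowest common ancestor of its ends. Thorup's hierarchy uses only the second condition, and so has to round all spanning-tree edges to a common grid. The first condition allows many values to stay unrounded.

\paragraph{Which values can be rounded?}
Choose $n/\log^4n$ pivots that cut a minimum spanning tree into small pieces, and let $\varphi(v)$ approximate the distance from $v$ to the pivots. We can afford to sort $O(m/\log n)$ numbers, called names. A value within a polylogarithmic factor of a name, or of a value already rounded, has $O(\log\log n)$ possible positions on the grid. Finding its position takes $O(\log\log\log n)$ comparisons. Thus one name suffices for a connected set on which $\varphi$ changes slowly, and a large set can pay for its own name.

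\paragraph{Why may the other values stay unrounded?}
Call an edge radial if the pivots of its ends are very close in the ultrametric, compared with the larger $\varphi$-value of its ends. Every other useful edge is comparable with a name. On a shortest path of radial edges, $\varphi$ first falls and then rises, up to a limited oscillation. The vertices without names can therefore be handled in two sweeps, one downward and one upward. A sweep only requires comparisons between neighbors. We put the two sweeps at the left and right ends of a node whose width is the first rounded scale above them.

\paragraph{Why apply the reduction twice?}
The reduction leaves subgraphs of polylogarithmic size. If $\varphi$ is a $K$-approximation, it also spends $O(\log K)$ additions per vertex on multiplying by powers of $K$. Spanning-tree distances give a polylogarithmic $K$, and hence an $O(m+n\log\log n)$ algorithm. On a graph contracted to $O(n/\log\log n)$ vertices, that algorithm takes linear time and yields $K=O(\log\log n)$. A second application of the reduction proves the theorem.

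\section{Preliminaries}\label{sec:prelim}
\paragraph{Graphs and distances.}
We write $w(e)$ for the length of an edge and $d_H$ for distance in a graph $H$. The graph $H_{<\theta}$ keeps the edges shorter than $\theta$, and $H[Y]$ is the subgraph induced by $Y$. An \emph{instance} is a pair $(H,\Lambda)$, where $H$ is a simple graph with positive lengths that is connected by its edges of length at most $\Lambda$. It has $N$ vertices and $M$ edges.

\paragraph{Notation.}
Logarithms have base two and are truncated below at one in running times. We let $T$ be the minimum spanning tree of $H$, with ties broken by edge index. Its \emph{bottleneck property} says that a path in $T$ minimizes the longest edge among all walks with the same ends. In particular, each component of $H_{<\theta}$ is spanned by a component of $T_{<\theta}$.

\paragraph{Operations on lengths and indices.}
Copying, adding or comparing reals takes unit time, and no other operation on reals is allowed. A difference is kept as a pair of sums. Multiplication by $2^j$ costs $j$ additions. Our only division is the halving in Algorithm~\ref{alg:visit}, which is avoided by storing all keys and clocks doubled. Indices are words of $\Theta(\log(n+m+2))$ bits with unit-cost addressing, addition, subtraction, comparison and bit operations. Random words give a uniform index in constant expected time by rejection.

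\section{Graph and Data-Structure Primitives}
We use graph search, topological sorting and radix sorting without comment. A partition of $k$ elements is maintained under unions by relabeling the smaller class. This takes $O(k\log k)$ time in total and gives constant-time lookups.

\begin{fact}\label{fact:tools}\leavevmode
\begin{enumerate}
\item[(a)] A Las Vegas algorithm finds the minimum spanning tree of a connected multigraph in expected linear time, using only comparisons of lengths~\cite{KKT}.
\item[(b)] After linear preprocessing of a rooted forest, the lowest common ancestor of two nodes, and the ancestor of a node at a given depth, can be found in constant time~\cite{HT,BF}.
\item[(c)] Start with one sequence of $k$ keys. Any $q$ operations that split a sequence in two, decrease a key, or return a minimum element of a sequence can be performed online in $O(q+k\log^*k)$ time, using only comparisons of keys. This is the second level of the split--findmin structures of~\cite{Gabow,Pettie}.
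\end{enumerate}
\end{fact}

\subsection{Pivots}
A nonempty vertex set $A$ is a \emph{$b$-separator} if every component of $T-A$ has fewer than $b$ vertices. Its members are the \emph{pivots}. For $b\le N$, one of size at most $N/b$ is found in linear time. Root $T$ and process it from the leaves upward. Whenever a vertex has at least $b$ remaining descendants, itself included, put it in $A$ and remove those descendants.

Given a $b$-separator $A$, identify all pivots in $T$ and let $F$ be the minimum spanning tree of the result. As a subgraph of $T$, it is a forest with one pivot in each tree. Let $f(v)$ be the pivot in the tree of $v$. Let $R(v)$ be the length of the $F$-path from $v$ to $f(v)$, and $r(v)$ the largest edge length on it. Both are zero at pivots. Put $J(v)=d_H(v,A)$. The $|A|-1$ edges $xy$ of $T\setminus F$ are called \emph{links}, and are regarded as joining $f(x)$ to $f(y)$.

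\begin{lemma}[Pivot forest]\label{lem:pivots}\leavevmode
\begin{enumerate}
\item[(a)] Every vertex satisfies $r(v)\le J(v)\le R(v)\le b\,r(v)$.
\item[(b)] Every edge satisfies $r(y)\le\max\{r(x),w(xy)\}$. If $f(x)\ne f(y)$, then $r(x),r(y)\le w(xy)$.
\item[(c)] Two pivots are connected in $H_{<\theta}$ exactly when they are connected by links shorter than $\theta$.
\item[(d)] For $v\notin A$, the component of $v$ in $H_{<r(v)}$ has fewer than $b$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
The ends of an edge outside $T$ are joined by edges that precede it in the order by length and index. This remains true when the pivots are identified, so $F$ is the minimum spanning tree of $H/A$. By the bottleneck property, $r(v)$ is the least possible length of the longest edge on a walk from $v$ to $A$. This gives $r\le J$ and the first part of (b). If $f(x)\ne f(y)$, the $F$-path from $x$ to $y$ in $H/A$ passes through the identified vertex, which gives the second part. The path from $v$ to $f(v)$ stays in one component of $T-A$ until its last vertex. It has fewer than $b$ edges, and (a) follows.

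For (c), a link shorter than $\theta$ extends by (b) to a walk in $H_{<\theta}$ between its pivots. Conversely, pivots connected in $H_{<\theta}$ are connected in $T_{<\theta}$, and the links on their tree path join them. The component in (d) contains no pivot and is spanned by a subtree of $T$, so it lies in one component of $T-A$.
\end{proof}

\subsection{Rounding to a Common Grid}
A \emph{grid} is a finite sequence of positive reals, each at least twice its predecessor. If it has a point in $(x/2,x]$, that point is the \emph{level} $\lev(x)$ of $x$.

\begin{lemma}[Rounding]\label{lem:round}
Suppose $q$ positive values are arranged in $k$ rooted trees, and each value is within a factor $2^h$ of its parent. Suppose any two values of the $i$th tree are within a factor $2^{s_i}$, and put $S=\sum_i(1+s_i)$. A grid of $O(S)$ points, and the index of the level of every value, can be computed in $O(S+k\log S+q\log h)$ time.
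\end{lemma}
\begin{proof}
Find the range $[l,u]$ of each tree, and process the ranges in increasing order of $l$. Let $g$ always denote the last grid point. Append $l$ if the grid is empty or $l\ge2g$. Then append $2g$ for as long as $2g\le u$. The $i$th range adds $O(1+s_i)$ points, and every value in it receives a level. Locate each root by binary search in the whole grid. The index of any other value is within $h+1$ of its parent's index, so a binary search of $O(\log h)$ steps finds it.
\end{proof}

\section{Evaluation of a Schedule}\label{sec:eval}
\begin{definition}[Schedule]
A \emph{schedule} for $H$ is a rooted ordered tree whose leaves are labeled by vertices of $H$. Each node has a \emph{representative} leaf in its subtree. Each internal node $X$ has a \emph{width} $\lambda(X)>0$, at most that of its parent. Any two consecutive siblings have a \emph{gap}, which is at least the distance in $H$ between the labels of their representatives. The \emph{mass} $\rho(X)$ is the sum of all gaps strictly below $X$. The \emph{cost} of the schedule is its number of nodes plus $\sum_X\rho(X)/\lambda(X)$, summed over internal nodes.
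\end{definition}

Any two labels below $X$ are at distance at most $\rho(X)$. This follows by induction: walk to the representative of one child, cross the intervening gaps, and walk inside the other child.

\begin{definition}[Placement]
A \emph{placement} of a path assigns to each of its vertices a leaf with that label, so that every edge is safe. An edge traversed from $x$ to $y$ is \emph{safe} if the leaf of $x$ lies to the left of the leaf of $y$, or if $w(xy)$ is at least the width of the lowest common ancestor of the two leaves.

A \emph{$c$-schedule} for an instance $(H,\Lambda)$ is a schedule in which every shortest path of $H$ has a placement, all widths are at most $\Lambda$, each vertex labels at most $c$ leaves, and the cost is at most $cN$.
\end{definition}

\subsection{Rounds and Expiry}
Fix a source $s$ and write $d(v)=d_H(s,v)$. Each leaf has a key, initially zero if its label is $s$ and infinite otherwise. To \emph{offer} a value to a leaf is to replace its key by that value if it is smaller. Let $\min(X)$ be the least key below $X$. Every node is waiting, open or closed, and initially all are waiting. The search is the call $\textsc{Visit}(\mathrm{root},\infty)$. An iteration of the while loop in Algorithm~\ref{alg:visit} is a \emph{round} of $X$.

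\begin{algorithm}[ht]
\caption{$\textsc{Visit}(X,D)$ advances the node $X$ to the deadline $D$}\label{alg:visit}
\If{$X$ is waiting and $\min(X)<D$}{
 Open $X$, and set $z\gets\min(X)$, $\clock(X)\gets z$, $\expiry(X)\gets z+\rho(X)$\;
 For each sibling next to $X$ across a gap $g$, offer $z+\rho(X)+g$ to its representative\;
 \If{$X$ is a leaf with label $v$}{
  For each edge $vu$, offer $z+w(vu)$ to every leaf labeled $u$, and close $X$\;}
}
\While{$X$ is open and $\clock(X)<D$}{
 \leIf{$\clock(X)+\lambda(X)\le D$}{$\clock(X)\gets\clock(X)+\lambda(X)/2$}{$\clock(X)\gets D$}
 \lForEach{child $Y$ of $X$, from left to right}{$\textsc{Visit}(Y,\clock(X))$}
 \lIf{$\clock(X)>\expiry(X)$}{close $X$}
}
\end{algorithm}

By the triangle inequality, the key of a leaf labeled $v$ is always at least $d(v)$. Consequently $\expiry(X)\ge d(v)$ for every label $v$ below $X$.

\begin{lemma}\label{lem:rounds}
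Every round of $X$ advances its clock by less than $\lambda(X)$. Every round but the first advances it by at least $\lambda(X)/2$.
\end{lemma}
\begin{proof}
The first statement is immediate. We prove the second by induction from the root. A round that stops short of $D$ has length $\lambda(X)/2$ and leaves at least that much before $D$. So only the first round of a call can be shorter than $\lambda(X)/2$. If $X$ was opened in an earlier call, its clock equals the previous deadline. The two deadlines differ by a round of the parent other than its first, and hence by at least $\lambda(X)/2$.
\end{proof}

\begin{lemma}\label{lem:correct}
If a shortest path from $s$ to $v$ has a placement, then some leaf labeled $v$ ends with key $d(v)$.
\end{lemma}
\begin{proof}
Fix the placement. Call a vertex $x$ of the path \emph{settled} once its leaf has been opened with key $d(x)$. We prove the following claim by induction on the height of $X$.

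\emph{Let $P$ be a subpath with first vertex $u$ and with all its leaves below $X$. Assume that the leaf of $u$ has key $d(u)$ at the start of every call $\textsc{Visit}(X,D)$ with $D>d(u)$. Then at the end of every call $\textsc{Visit}(X,D)$, all vertices $x$ of $P$ with $d(x)<D$ are settled.}

The assumption holds for the root and the whole path, so the claim proves the lemma. If $X$ is a leaf, it can only be opened by a call with $D>d(u)$, and the first such call opens it with key $d(u)$. Otherwise cut $P$ into maximal pieces $P_1,\dots,P_k$, where $P_i$ lies below a single child $Y_i$.
\begin{enumerate}
\item We verify the assumption for $(P_i,Y_i)$ by induction on $i$. For $i=1$ it is inherited from $X$, whose clock never exceeds its deadline. For $i>1$, let $xy$ be the edge from $P_{i-1}$ to $P_i$. Consider a call to $Y_i$ in a round that moves $\clock(X)$ from $t'$ to $t>d(y)$. It suffices to show that $x$ is already settled.

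If $Y_{i-1}$ lies to the left of $Y_i$, then $\textsc{Visit}(Y_{i-1},t)$ has returned, and $x$ is settled. Otherwise $w(xy)\ge\lambda(X)$, so $d(x)<t'$ by Lemma~\ref{lem:rounds}. This is not the first round of $X$, since the assumption would then give $t'\le d(u)\le d(x)$. The preceding round called $\textsc{Visit}(Y_{i-1},t')$, after which $x$ was settled.
\item Now let $x$ be a vertex of $P$ with $d(x)<D$. By the assumption, $X$ is no longer waiting at the end of $\textsc{Visit}(X,D)$. It has completed a round, and its clock equals $D$ or exceeds $\expiry(X)$. Its latest round therefore called every child with a deadline above $d(x)$, so $x$ is settled.\qedhere
\end{enumerate}
\end{proof}

\subsection{Skipping Waiting Children}
An open node keeps an ordered list of its open children and of \emph{runs} of consecutive waiting children. At opening, all its children form one run. Closed children are dropped from the list. The leaves below each run form one sequence of the split--findmin structure.

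A round scans the list. A run whose least key is at least $\clock(X)$ is skipped, since the calls to its members would do nothing. Otherwise, an ancestor query finds the child $Y$ that contains a least key. We split the run into $Y$ and at most two shorter runs, and resume the scan at the first of these pieces. This performs exactly the effective calls of Algorithm~\ref{alg:visit}, in the same order.

\begin{lemma}\label{lem:time}
For constant $c$, the search of a $c$-schedule takes $O(M+N\log^*N)$ time.
\end{lemma}
\begin{proof}
Consider an internal node $X$ of width $\lambda$. By Lemma~\ref{lem:rounds}, it has $O(1+\rho(X)/\lambda)$ rounds. A child $Y$ is closed by the first call whose deadline exceeds its expiry, so it stays open for $O(1+\rho(Y)/\lambda)$ rounds of $X$.

The initial run is split in the first round. Any other run is created next to a child $Y$, across a gap $g$, in a round with some clock value $t$. The child opens in that round with $z<t$, and its offer puts a key below $t+\rho(Y)+g$ in the run. The run is therefore examined $O(1+(\rho(Y)+g)/\lambda)$ times before it is split or $X$ closes. Each child and each gap is charged at most twice. The masses and gaps of the children sum to $\rho(X)$, so the number of list operations over all nodes is linear in the cost of the schedule.

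Each node opens at most once, so there are $O(M+N)$ offers. Fact~\ref{fact:tools}(b) and (c) give the bound.
\end{proof}

\begin{corollary}\label{cor:wrapper}
Let $\gamma(N)\ge\log^*N$ be nondecreasing. Suppose $O(1)$-schedules can be built in expected time $O(M+N\gamma(N))$. Then all distances and a shortest-path tree in a multigraph with nonnegative lengths can be found in expected time $O(m+n\gamma(n))$.
\end{corollary}
\begin{proof}
Give infinite distance to the vertices outside the component of $s$. In that component, contract the zero edges, delete loops, and keep a shortest edge from each parallel class. This takes linear time and leaves an instance, with $\Lambda$ its largest length. Build a schedule and search it. By Lemma~\ref{lem:correct}, the least key of each label is its distance, and the original vertices inherit these distances. A graph search from $s$ along the original edges $xy$ with $d(x)+w(xy)=d(y)$ gives a shortest-path tree. Adding lengths down this tree returns the distances as ordinary sums.
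\end{proof}

\section{Assembling a Schedule from Threshold Components}\label{sec:assemble}
Fix an instance, a separator $A$, and a grid on which every link length has a level. We build the usual component hierarchy on the pivots and attach further schedules to it.

\begin{definition}[Item]\label{def:item}
An \emph{item} is a schedule on some vertices of $H$, together with a \emph{side} (left, middle or right) and a grid point $\lambda\le\Lambda$, called its level. Its widths are at most $\lambda$. Its labels lie in one component of $H_{<2\lambda}$ and satisfy $r(v)<2\lambda$. In addition, each pivot forms a one-leaf middle item of level zero.
\end{definition}

Process the grid points in increasing order. Maintain the classes of pivots connected by the links processed so far, with one tree for each class. Initially the trees are the pivot leaves. At the point $\lambda$, unite classes along the links of level $\lambda$. By Lemma~\ref{lem:pivots}(c), the classes now correspond to the components of $H_{<2\lambda}$ that contain a pivot. Assign each item of level $\lambda$ to the class of $f(v)$, where $v$ is any of its labels. This class belongs to the component that contains the item.

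For each class that has changed or received an item, create a node of width $\lambda$. Its children form three consecutive lists: the left items, then the middle items and the former trees of the class, then the right items. Order each list by the position of its representatives' labels in a fixed preorder of $T$. Use distances in $T$ as gaps, and inherit the representative of any former tree. After the last grid point one tree remains, and its widths are at most $\Lambda$.

\begin{lemma}[Cost of assembly]\label{lem:assemble}
With $k$ items and $S$ grid points, the assembly takes $O(N+k+S+|A|\log|A|)$ time. The cost of the result is at most $O(N)$ plus four times the total cost of the items.
\end{lemma}
\begin{proof}
Bucket the links and items by level. Order all child lists by one radix sort at the end. Distances in $T$ come from root distances and lowest common ancestors. This gives the time bound.

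A new node $X$ of width $\lambda$ belongs to a component $C$ of $T_{<2\lambda}$, and distinct new nodes of that width belong to distinct components. Visiting vertices of $C$ in preorder costs at most twice the total length $w(C)$. The sum $g(X)$ of the gaps between the children of $X$ is thus at most $8w(C)$, allowing for three lists and two junctions. An edge $e$ of $T$ lies in such a component only if $\lambda>w(e)/2$, and the sum of $w(e)/\lambda$ over these grid points is below four. Hence $\sum_X g(X)/\lambda(X)\le32N$.

Widths at least double from one new node to its parent. Summing a geometric series over ancestors gives
\[
 \sum_{X\text{ new}}\frac{\rho(X)}{\lambda(X)}\le 2\sum_{X\text{ new}}\frac{g(X)}{\lambda(X)}+2\sum_{I}\frac{\rho(I)}{\lambda_I},
\]
where $I$ ranges over the items of positive level $\lambda_I$. Each term $\rho(I)/\lambda_I$ is at most the cost of $I$. Finally, every new node can be charged to a link or an item.
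\end{proof}

\begin{lemma}[Edges between items]\label{lem:safe}
Let an edge be traversed from $x$ to $y$, with the leaves of $x$ and $y$ in distinct items $I$ and $I'$. The edge is safe in each of the following cases.
\begin{enumerate}
\item[(a)] Its length is at least the levels of both items.
\item[(b)] $I$ is a left item, and its level exceeds that of $I'$.
\item[(c)] $I'$ is a right item, and its level exceeds that of $I$.
\item[(d)] $I$ is a left item and $I'$ is a right item.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be the lowest common ancestor of the items, and let $\lambda$ be the larger of their levels. Then $\lambda(X)\ge\lambda$. If $\lambda(X)>\lambda$, the pivots $f(x)$ and $f(y)$ were in different classes before the grid point $\lambda(X)$ was processed. By Lemma~\ref{lem:pivots}(c), every walk between them has an edge of length at least $\lambda(X)$. Since $r(x),r(y)<\lambda(X)$, the walk along $F$ and $xy$ shows that $w(xy)\ge\lambda(X)$.

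If $\lambda(X)=\lambda$, case (a) is immediate. Moreover, an item of level $\lambda$ is then a child of $X$, and an item of smaller level lies in a tree of the middle list. In cases (b)--(d) the edge therefore runs from left to right.
\end{proof}

\begin{corollary}\label{cor:base}
Every instance has an $O(1)$-schedule that can be built in expected time $O(M+N\log N)$.
\end{corollary}
\begin{proof}
Make every vertex a pivot. Apply Lemma~\ref{lem:round} with each link length as a separate tree, and assemble with no further items. Every edge is safe by Lemma~\ref{lem:safe}(a).
\end{proof}

\section{An Ultrametric on the Pivots from a Random Sample}\label{sec:ultra}
In this section and the next, $N$ is at least a sufficiently large absolute constant $N_0$. Put
\[
 L=\lceil\log N\rceil,\qquad b=L^4,
\]
and let $A$ be a $b$-separator with $|A|\le N/b$. Since $H$ is simple, $M\le2^{2L}$.

\begin{definition}[Access]
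A \emph{$K$-access} gives each vertex $v$ a pivot $p(v)$ and a number $\varphi(v)$ with
\[
 d_H(v,p(v))\le\varphi(v)\le K\,J(v).
\]
\end{definition}

Fix a $K$-access. Then $J\le\varphi$, and $\varphi$ vanishes exactly at the pivots. For an edge $e=xy$ put $W(e)=\varphi(x)+w(e)+\varphi(y)$. This bounds the distance between $p(x)$ and $p(y)$, which we call the pivots of $e$.

Let $Q$ be the least power of two that is at least $32L^2$. Algorithm~\ref{alg:cluster} builds a forest of nested clusters, with leaf set $A$ and with a value $W(e)$ labeling each internal node. For such a forest and distinct pivots $p,q$, let $U(p,q)$ be $Q^2$ times the label of their lowest common ancestor, or infinity if there is none. Put $U(p,p)=0$ and $U(e)=U(p(x),p(y))$. Call $e$ \emph{bad} if $U(e)>Q^2W(e)$. Testing this requires only a comparison of $W(e)$ with a label.

\begin{algorithm}[ht]
\caption{Clustering the pivots}\label{alg:cluster}
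\Repeat{at most $M/L$ edges of $H$ are bad}{
 Draw $k=\lceil M/L\rceil$ independent uniform edges, and sort them by $W$\;
 Make each pivot a cluster\;
 \While{unprocessed sampled edges remain}{
  Let $a$ be their least $W$-value, and take all those with $W<Qa$\;
  Form a multigraph on the current clusters, in which each edge taken joins the clusters of its pivots\;
  \While{this multigraph has an edge}{
   From an end of that edge, grow a breadth-first ball until the number of edges leaving it is at most $1/(2L)$ times the number inside it\;
   If the ball contains several clusters, merge them into a new cluster labeled $a$\;
   Delete the ball and all incident edges from the multigraph\;
  }
 }
}
\end{algorithm}

\begin{lemma}[Pivot ultrametric]\label{lem:ultra}
Algorithm~\ref{alg:cluster} takes expected time $O(M)$. The resulting function $U$ can be evaluated in constant time, takes fewer than $|A|$ positive finite values, and leaves at most $M/L$ edges bad. For all pivots $p,q,q'$,
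\[
 d_H(p,q)\le U(p,q)\le\max\{U(p,q'),U(q',q)\}.
\]
\end{lemma}
\begin{proof}
\begin{enumerate}
\item Labels increase toward the roots, which gives the second inequality. Each growth step after the first multiplies the number of edges inside a ball by more than $1+1/(2L)$. Since $k\le2^{2L}$, the radius of the ball is at most $4L^2+1$. Successive values of $a$ grow by a factor of at least $Q$. By induction, each older cluster has diameter at most $Q^2(a/Q)=Qa$ in $H$. Two pivots in a new cluster are joined through at most $16L^2+5\le Q$ older clusters and sampled edges, each contributing at most $Qa$. This proves the first inequality.
\item A sampled edge that ends up inside its ball is not bad, because its $W$-value is at least $a$. By the stopping rule for balls, at most $k/(2L)$ of the $k$ draws are bad.
\item There are $2^{O(|A|L)}=2^{O(M/L^3)}$ labeled forests on $A$ with fewer than $|A|$ internal nodes and labels among the values $W(e)$. Fix one for which more than $M/L$ edges of $H$ are bad. The expected number of bad draws exceeds $k/L$. By the Chernoff bound, the probability of at most $k/(2L)$ bad draws is at most $e^{-k/(8L)}\le e^{-M/(8L^2)}$. For $N\ge N_0$, a union bound shows that a trial fails with probability at most $1/2$.
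\item Sorting and the multiplications by $Q$ take $O(kL)$ time. Growing a ball scans only edges that are then deleted. Merging takes $O(|A|\log|A|)$ time, and Fact~\ref{fact:tools}(b) finds the bad edges in $O(M)$ time. A trial therefore costs $O(M)$.\qedhere
\end{enumerate}
\end{proof}

\section{Reduction to Small Subgraphs}\label{sec:reduce}
\begin{proposition}[Reduction]\label{prop:reduce}
Let $(H,\Lambda)$ be an instance with $N\ge N_0$, given with $T$, $A$ and a $K$-access, where $1\le K\le b$. In expected time
\[
 O(M+N\log K+N\log\log L)
\]
we can produce instances on subgraphs of $H$, each with fewer than $b$ vertices, such that every vertex lies in at most two of them. From $c$-schedules for these instances we can build an $O(c)$-schedule for $(H,\Lambda)$ in $O(M+N\log K+cN)$ further time.
\end{proposition}

\subsection{Edge Classification}
Let $\Gamma$ be the least power of two that is at least $8K$. Compute $U$ by Lemma~\ref{lem:ultra}. Delete every edge $e=xy$ with $w(e)>\varphi(x)+U(e)+\varphi(y)$. Such an edge is longer than the distance between its ends, so it lies neither on a shortest path nor in $T$.

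For a remaining edge put $\mu(e)=\max\{\varphi(x),\varphi(y)\}$. Call it \emph{radial} if $\Gamma U(e)\le\mu(e)$, and \emph{macro} otherwise. Call it \emph{short at $x$} if $w(e)\le\Gamma^3\varphi(x)$, and \emph{near} if it is short at both ends. We compute $\Gamma^3\varphi(v)$ once per vertex and $\Gamma U$ once per cluster. All tests then take $O(M+N\log K)$ time. We use three inequalities for an edge $e=xy$:
\begin{align}
 \varphi(y)&\le K\bigl(\varphi(x)+w(e)\bigr) &&\text{always},\label{eq:lip}\\
 w(e)&\le3\mu(e) &&\text{if $e$ is radial},\label{eq:radial}\\
 \varphi(y)&>\Gamma^2\varphi(x) &&\text{if $e$ is radial, not near, and $\varphi(y)\ge\varphi(x)$}.\label{eq:far}
\end{align}
The first follows from $J(y)\le J(x)+w(e)$, and the second from the deletion rule. For the third, $e$ is not short at $x$, so $\Gamma^3\varphi(x)<w(e)\le3\varphi(y)$.

\begin{lemma}[No high peak]\label{lem:peak}
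If a shortest path from $u$ to $v$ has only radial edges, then each of its vertices $z$ satisfies $\varphi(z)\le\Gamma\max\{\varphi(u),\varphi(v)\}$.
\end{lemma}
\begin{proof}
We may assume that $z$ maximizes $\varphi$ on the path. The ultrametric inequality gives $U(p(u),p(v))\le\varphi(z)/\Gamma$. Hence
\[
 \frac{2\varphi(z)}K-\varphi(u)-\varphi(v)\le 2J(z)-J(u)-J(v)\le d_H(u,v)\le\varphi(u)+\varphi(v)+\frac{\varphi(z)}\Gamma .
\]
Since $\Gamma\ge K$, this yields $\varphi(z)\le4K\max\{\varphi(u),\varphi(v)\}$.
\end{proof}

\subsection{Near Components and Blocks}
No near edge meets a pivot. A \emph{near component} is a component of the graph of near edges on the other vertices. By~\eqref{eq:lip}, $\varphi$ changes by a factor of at most $\Gamma^4$ along a near edge. A near component is \emph{named} if at least one of the following holds:
\begin{enumerate}
\item[(N1)] it has at least $b$ vertices;
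\item[(N2)] it has a vertex $x$ with $\Gamma^3\varphi(x)\ge\Lambda$;
\item[(N3)] it has a vertex $x$ at which some macro edge is short.
\end{enumerate}
A vertex is named if it is a pivot or lies in a named component.

Consider an unnamed component. It has fewer than $b$ vertices, and all its near edges are radial. Let $a$ be its least $\varphi$-value, and let $\psi(v)$ be the largest number $a\Gamma^j\le\varphi(v)$ with $j$ an integer. The powers needed number at most four per vertex, and a walk along a spanning tree of near edges finds each exponent in constant time. Thus all values $\psi$ cost $O(M+N\log K)$.

For each $\beta=a\Gamma^j$ with $j\ge0$, take the vertices of the component with $\psi\in\{\beta,\Gamma\beta\}$ and the near edges between them. The components of this graph are the \emph{blocks} of \emph{base} $\beta$. Each unnamed vertex lies in at most two blocks, and the vertices of a block satisfy $\beta\le\varphi<\Gamma^2\beta$. Two blocks are \emph{neighbors} if a radial edge joins a vertex of one to a vertex of the other.

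Call a path \emph{descending} if its edges are radial and $\varphi(z)\le\Gamma\varphi(u)$ whenever $u$ precedes $z$. Call it \emph{ascending} if its reverse is descending.

\begin{lemma}[Blocks along a descent]\label{lem:descent}
Each unnamed vertex of a descending path can be assigned a block containing it, so that along every edge between unnamed vertices either the block stays the same or its base strictly decreases.
\end{lemma}
\begin{proof}
Cut the path at the edges that are not near. In a piece within an unnamed component, let $\beta(v)$ be the least value of $\psi$ from the start of the piece through $v$. The path is descending, so $\psi(v)\in\{\beta(v),\Gamma\beta(v)\}$. Assign $v$ its block of base $\beta(v)$. Within a piece, $\beta$ never increases, and consecutive vertices with equal $\beta$ receive the same block.

Let the edge from $x$ to $y$ join two such pieces. The path is descending, so~\eqref{eq:far} forces $\varphi(x)>\Gamma^2\varphi(y)$. Then $\beta(y)\le\varphi(y)<\varphi(x)/\Gamma^2<\beta(x)$.
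\end{proof}

An edge $xy$ with $x$ in a block $B$ is \emph{hard} for $B$ if it is macro, or if $y$ is named and $\varphi(y)\ge\varphi(x)$. A hard edge is not short at $x$. In the first case this holds because (N3) fails. In the second case the edge is not near, and $x$ is an end with the smaller $\varphi$-value.

\subsection{Names and Levels}
\begin{lemma}\label{lem:levels}
In $O(M+N\log K+N\log\log L)$ time we can compute a grid of $O(M+N\log K)$ points and the levels of the following values: $\Lambda$, the link lengths, $r(v)$ for each named $v\notin A$, and the length of a shortest hard edge of each block that has one.
\end{lemma}
\begin{proof}
Write $a\approx a'$ when the ratio of the two numbers is between $L^{-O(1)}$ and $L^{O(1)}$, with absolute constants. We arrange the values in trees for Lemma~\ref{lem:round}. The roots, or \emph{names}, are $\Lambda$, the link lengths, the positive finite values of $U$, the values $W(e)$ of the bad edges, and one $\varphi$-value from each component satisfying (N1). There are $O(M/L)$ names.
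\begin{enumerate}
\item For every macro edge $e=xy$ we know a name $\approx W(e)$. If $e$ is bad, take $W(e)$ itself. Otherwise take $U(e)$, because
\[
 U(e)/Q^2\le W(e)\le4\mu(e)+U(e)\le(4\Gamma+1)U(e).
\]
By~\eqref{eq:lip}, also $W(e)\approx\max\{\varphi(x),w(e)\}$, for either end $x$.
\item Every named component has a vertex $x$ with $\varphi(x)\approx$ a known name. This is immediate for (N1), and follows from the first step for (N3). For (N2), use $\Lambda/\Gamma^3\le\varphi(x)\le Kb\,r(x)\le Kb\Lambda$. Make $\varphi(x)$ a child of that name. Attach the other $\varphi$-values of the component along a spanning tree of near edges rooted at $x$. Make $r(v)$ a child of $\varphi(v)$, noting that $r(v)\approx\varphi(v)$ by Lemma~\ref{lem:pivots}(a).
\item Let $e=xy$ be the chosen hard edge of a block containing $x$, so that $w(e)>\varphi(x)$. If $e$ is macro, make $w(e)$ a child of the name from the first step. Otherwise make it a child of $\varphi(y)$, since $w(e)\approx\varphi(y)$ by~\eqref{eq:lip} and~\eqref{eq:radial}.
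\end{enumerate}
Every child is $\approx$ its parent, so $h=O(\log L)$ in Lemma~\ref{lem:round}. If the components attached to the $i$th name have $N_i$ vertices in total, then $s_i=O(\log L+N_i\log\Gamma)$. Thus $S=O(M+N\log K)$ and $\log S=O(L)$. There are $O(N+M/L)$ values, and the lemma follows.
\end{proof}

\subsection{Atoms and Groups}
\paragraph{Atoms.}
Join two named nonpivots $x,y$ when an edge between them is shorter than $\max\{\lev(r(x)),\lev(r(y))\}$. The resulting components are the \emph{atoms}. By Lemma~\ref{lem:pivots}(b), $r$ is constant on an atom $Y$. Let $\lambda$ be its level. The atom is connected by edges shorter than $\lambda\le r$, so $|Y|<b$ by Lemma~\ref{lem:pivots}(d). We output the instance $(H[Y],\lambda)$. Its schedule becomes a middle item of level $\lambda$.

\paragraph{Caps.}
Direct an arc from each block to each neighbor of smaller base. These $O(M)$ arcs form an acyclic graph, and we fix a topological order. In this order, define $\capof(B)$ as the least of
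\begin{itemize}
\item $\lev(\Lambda)$,
\item the level of a shortest hard edge of $B$, if there is one, and
\item the caps of the neighbors of $B$ with larger base.
\end{itemize}
A \emph{group} is a component of the graph on the blocks that joins neighbors with equal caps.

\begin{lemma}[Diameter of a group]\label{lem:group}
In a group with cap $\lambda$, every vertex has $\varphi<\lambda/4$, every block is connected by edges shorter than $\lambda$, and any two vertices are at distance less than $\lambda$ in $H$.
\end{lemma}
\begin{proof}
Let $B$ have base $\beta$. Its hard edges are longer than $\Gamma^3\beta$. Also $\Lambda>\Gamma^3\beta$, because (N2) fails. Induction in the topological order gives $\capof(B)>\Gamma^3\beta/2\ge4\Gamma^2\beta$, which proves the first statement. The near edges of $B$ are radial, so~\eqref{eq:radial} gives the second. The vertices of a group are connected by radial edges, each with $U(e)\le\lambda/4$. By the ultrametric inequality, any two of them satisfy $U(p(u),p(v))\le\lambda/4$. Hence $d_H(u,v)\le\varphi(u)+\lambda/4+\varphi(v)<\lambda$.
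\end{proof}

For every block $B$ we output the instance $(H[B],\capof(B))$. A group with cap $\lambda$ gives two items of level $\lambda$. Each has a new root of width $\lambda$, whose children are copies of the schedules of its blocks, with all gaps equal to $\lambda$. The left item lists the blocks in topological order, and the right item lists them in the reverse order. Lemma~\ref{lem:group} and $r\le\varphi$ show that the gaps are valid and that Definition~\ref{def:item} is satisfied.

\subsection{Placing a Shortest Path}
\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
The instances are those of the atoms and blocks. A vertex lies in at most one atom or at most two blocks, so all induced subgraphs can be extracted in linear time. The time bound for producing them follows from Lemmas~\ref{lem:ultra} and~\ref{lem:levels}.

Given their $c$-schedules, form the items and assemble them as in Section~\ref{sec:assemble}. A vertex labels at most $4c$ leaves. An item made from a group costs at most four times as much as its block schedules together, since its root has width $\lambda$ and its gaps equal $\lambda$. Lemma~\ref{lem:assemble} gives cost $O(cN)$ and the stated assembly time.

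It remains to place a shortest path of $H$. Cut it at its macro edges. In each piece choose a vertex of least $\varphi$. By Lemma~\ref{lem:peak}, the part through this vertex is descending, and the rest is ascending. Assign the vertices as follows.
\begin{itemize}
\item A named vertex goes to its pivot leaf or to the schedule of its atom.
\item An unnamed vertex of a descending part goes to the left copy of the block given by Lemma~\ref{lem:descent}.
\item An unnamed vertex of an ascending part goes to the right copy of the block given by the same lemma for the reversed part.
\end{itemize}
A maximal subpath assigned to one copy is a shortest path of the corresponding induced subgraph, so it has a placement there. We check that every other edge, traversed from $x$ to $y$, is safe.
\begin{enumerate}
\item \emph{Both ends are named.} By the definition of atoms, or by Lemma~\ref{lem:pivots}(b) if an end is a pivot, $w(xy)$ is at least both levels. Lemma~\ref{lem:safe}(a) applies.
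\item \emph{The edge is hard for the block of one end}, say $x$. Then $w(xy)$ is at least the cap of that block. If $y$ is unnamed, the edge is macro and is hard for the block of $y$ too. If $y$ is named, then $r(x)\le\varphi(x)<w(xy)$, so $r(y)\le w(xy)$ by Lemma~\ref{lem:pivots}(b). In both cases $w(xy)$ is at least both levels. If the items differ, Lemma~\ref{lem:safe}(a) applies. If they coincide, the lowest common ancestor is the root of the item, whose width is its level.
\item \emph{Exactly one end is named, and the edge is not hard.} The edge is radial and not near, and the unnamed end has the larger $\varphi$-value. Suppose this end is $x$. By~\eqref{eq:far}, $\varphi(x)>\Gamma^2\varphi(y)$, so $x$ is not in an ascending part. It lies in a left item, whose level exceeds $\varphi(x)>r(y)$ by Lemma~\ref{lem:group}. Lemma~\ref{lem:safe}(b) applies. If the unnamed end is $y$, the symmetric argument uses Lemma~\ref{lem:safe}(c).
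\item \emph{Both ends are unnamed, and the edge is radial.} If $x$ is in the descending part and $y$ in the ascending part, Lemma~\ref{lem:safe}(d) applies. If both are in the descending part, their blocks are neighbors and the base decreases, so the cap does not increase. If the cap decreases, Lemma~\ref{lem:safe}(b) applies. Otherwise the blocks lie in the same left item, and the topological order puts $x$ to the left of $y$. The ascending case is symmetric.\qedhere
\end{enumerate}
\end{proof}

\section{The Single-Source Algorithm and Main Proof}\label{sec:main}
\begin{lemma}[First application]\label{lem:first}
Every instance has an $O(1)$-schedule that can be built in expected time $O(M+N\log\log N)$.
\end{lemma}
\begin{proof}
For $N<N_0$ use Corollary~\ref{cor:base}. Otherwise compute $T$, $A$ and $F$. By Lemma~\ref{lem:pivots}(a), $p=f$ and $\varphi=R$ form a $b$-access. Apply Proposition~\ref{prop:reduce} with $K=b$, and use Corollary~\ref{cor:base} on the small instances. They have at most $2N$ vertices and $2M$ edges in total, so both steps take expected time $O(M+N\log b)$.
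\end{proof}

\begin{lemma}[A better access]\label{lem:access}
For $N\ge N_0$, an $O(\log L)$-access for $A$ can be computed in expected time $O(M)$.
\end{lemma}
\begin{proof}
Put $b_1=\lceil\log L\rceil$. Let $A_1$ be the union of $A$ and a $b_1$-separator of size at most $N/b_1$. It is again a $b_1$-separator. Define $f_1,R_1,r_1$ from it as for Lemma~\ref{lem:pivots}.

Form a multigraph on $A_1$. Each edge $xy$ of $H$ with $f_1(x)\ne f_1(y)$ gives an edge between these two vertices, of length $R_1(x)+w(xy)+R_1(y)$. This is the length of a walk in $H$, and by Lemma~\ref{lem:pivots}(a) and (b) it is at most $(2b_1+1)w(xy)$. Add a source joined to all of $A$ by zero edges. The multigraph has $O(N/\log\log N)$ vertices and $O(M)$ edges. Lemma~\ref{lem:first} and Corollary~\ref{cor:wrapper} find its source distances $\delta$ and a shortest-path tree in expected time $O(M)$.

Let $p(v)$ be the last vertex of $A$ on the tree path from the source to $f_1(v)$, and put
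\[
 \varphi(v)=R_1(v)+\delta(f_1(v)).
\]
Then $d_H(v,p(v))\le\varphi(v)$. Since $A\subseteq A_1$, we have $R_1(v)\le b_1r_1(v)\le b_1J(v)$. Projecting a shortest path from $v$ to $A$ gives $\delta(f_1(v))\le(2b_1+1)J(v)$. Hence $\varphi\le(3b_1+1)J$.
\end{proof}

\begin{algorithm}[ht]
\caption{Shortest paths from $s$ in $G$}\label{alg:sssp}
Reduce $G$ to an instance $(H,\Lambda)$ as in Corollary~\ref{cor:wrapper}\;
\eIf{$N<N_0$}{Build a schedule by Corollary~\ref{cor:base}\;}{
 Compute $T$, an $L^4$-separator $A$ of size at most $N/L^4$, and the forest $F$\;
 Compute an access by Lemma~\ref{lem:access}\;
 Apply Proposition~\ref{prop:reduce}, building the schedules of its small instances by Lemma~\ref{lem:first}\;
}
Call $\textsc{Visit}(\mathrm{root},\infty)$\;
\Return{the distances and tree recovered as in Corollary~\ref{cor:wrapper}}\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
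Every outcome of the construction is an $O(1)$-schedule, because Proposition~\ref{prop:reduce} is nested only twice. For $N\ge N_0$, its expected time has three parts.
\begin{enumerate}
\item The spanning trees, the separator and the access cost $O(M)$.
\item We have $K=O(\log L)$, and $K\le b$ when $N_0$ is large enough. The reduction therefore costs $O(M+N\log\log L)$.
\item The small instances have at most $2N$ vertices and $2M$ edges in total, and each has fewer than $L^4$ vertices. By Lemma~\ref{lem:first}, their schedules cost $O(M+N\log\log L)$.
\end{enumerate}
Since $\log\log L=O(\log\log\log N)$, Corollary~\ref{cor:wrapper} gives the stated output in expected time $O(m+n\log\log\log n)$.

Randomness is used only in the spanning-tree algorithm and in Algorithm~\ref{alg:cluster}. Their guarantees hold on every terminating run, and their expected time bounds hold for every input they may receive. The output is thus always correct. The expected time is finite, so the algorithm stops with probability one.
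\end{proof}

\section*{AI Acknowledgement}
This paper was written by an AI model. Its proofs have not been checked with a proof assistant.

\end{document}
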